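# Frequency dependence of the longitudinal and transverse forces on a superfluid vortex

Claude

*Autonomous unpublished manuscript*

**Abstract.** We calculate the temperature-dependent force on a quantized vortex that oscillates at frequency $\Omega$ in a gas of thermal phonons. To leading order in quantum hydrodynamics, the longitudinal force is reduced to a single integral of elementary functions for every $\hbar\Omega/k_BT$, both in two dimensions and for a straight line in three. There is no adjustable coupling. The result reproduces the known static friction, but in $d$ dimensions it grows as $\Omega T^{d+1}$ at high frequency, contrary to earlier predictions. The transverse force follows up to one core constant. Thermal Kelvin waves add a negative friction proportional to $T\Omega^2$, up to a logarithm, whose coefficient we also obtain.

---

The forces exerted by phonons on a steadily moving vortex have a long history. Iordanskii [1] found a longitudinal force (LF) proportional to $T^5$ and a transverse force (TF) proportional to the normal density $\rho_n$, and the latter has been much debated [2, 3]. An oscillating vortex at zero temperature is also understood: it radiates sound and has a mass logarithmic in frequency [4]. Much less is settled when both frequency and temperature are finite.

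Cataldo, Despósito and Jezek [5] studied both forces as functions of the cyclotron frequency. They had to postulate the vortex–phonon scattering function, and later work [6] fitted an amplitude to the static friction. The closest calculation to ours is that of Thompson and Stamp [7], developed further in [8]. For a two-dimensional superfluid they found a friction that falls to $1/16$ of its static value when $\hbar\Omega\gg k_BT$, whatever the equation of state. Interactions between phonons were left out. The recent reservoir theory of Krause and Bradley [9] assumes nearly elastic scattering and gives the static coefficient.

Here we show that phonon interactions enter at the same order as direct scattering at any nonzero frequency, because the sound radiated by the vortex acts on the thermal phonons. We include all phonon processes of that order, which removes the unknown function of [5] and corrects the result of [7]. We then calculate the leading effect of Kelvin waves on the LF, a question left open in [5].

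We first specify the problem. A Galilean-invariant superfluid of mean mass density $\rho$ is at rest together with its phonons. Its zero-temperature equation of state enters through the sound velocity $c$ and
$$
u=\frac{\rho}{c}\frac{dc}{d\rho},\qquad w=\frac{\rho^2}{c}\frac{d^2c}{d\rho^2}. \tag{1}
$$
The vortex has circulation $\kappa$ and position $\mathbf R$. For $d=3$ it is a line of length $l$ along $z$, $\mathbf R$ is the $z$-average of its transverse position $\mathbf X(z)$, and forces are per unit length. For $d=2$, $\rho$ is a mass per unit area and $l=1$.

We use perturbation theory in the two small quantities
$$
\epsilon=\frac{\kappa}{c^2}\max\left(\Omega,\frac{k_BT}{\hbar}\right),\qquad \frac{\mathcal E}{\rho c^2},
$$
where $\mathcal E\propto T^{d+1}$ is the phonon energy density. The ratio $x=\hbar\Omega/k_BT$ is arbitrary, and $\Omega>0$ is assumed to exceed the phonon collision rates. The structure of the core, including its bare mass, affects the phonon friction only at higher order in $\epsilon$.

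An external force $\mathbf f\propto e^{-i\Omega t}$ coupled to $\mathbf R$ produces a velocity $\mu\,\mathbf f+\mu_H\,\hat{\mathbf z}\times\mathbf f$. We shall find $\mu_H=1/\rho\kappa$ and $|\mu|\ll\mu_H$. Let $R=R_x+iR_y$ and $\rho_s=\rho-\rho_n$. Inverting the mobility shows that the fluid exerts the force $i(\rho_s\kappa+\gamma)\dot R$ on a vortex with $\dot R\propto e^{i\Omega t}$, where
$$
\gamma=\kappa\rho_n-\Omega M+iD,\qquad D-i\Omega M=(\rho\kappa)^2\mu . \tag{2}
$$
As in [5], $\mathrm{Im}\,\gamma$ and $\mathrm{Re}\,\gamma$ are the coefficients of the LF and the TF. The Kubo formula gives
$$
D=\frac{(\rho\kappa)^2l}{4\hbar\Omega}\int_{-\infty}^{\infty}dt\,e^{i\Omega t}\sum_{j=x,y}\langle[\dot R_j(t),\dot R_j(0)]\rangle . \tag{3}
$$

The leading thermal term is the one-loop term, which is linear in the occupation number $n(\nu)=(e^{\hbar\nu/k_BT}-1)^{-1}$. It follows from the forward-scattering rule of thermal field theory [10]. One replaces the commutator by $i\hbar$ times the classical Poisson bracket and evaluates it to second order in the amplitude of one plane sound wave. One then averages over the phase and sums over waves, giving each the energy $\hbar\nu n(\nu)$.

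We compute the bracket using the canonical variables of the remote past. These are the initial position $\mathbf R_0$, the Kelvin-wave amplitudes (for $d=3$) and the incoming sound amplitudes. The Kelvin amplitudes are left out until the end, and this is what we mean by a straight line. The forced bending of the line by phonons is retained.

The two components of $\mathbf R_0$ have a bracket of magnitude $1/\rho\kappa l$. By translation invariance, $\mathbf R(t)-\mathbf R_0$ depends on $\mathbf R_0$ only through the phase $\mathbf k\cdot\mathbf R_0$ of the wave. In the $\mathbf R_0$ part of $\{R_i(t),R_j(0)\}$, terms with one phase derivative average to zero. The term with two is proportional to $\mathbf k\times\mathbf k=0$. This part is therefore constant in time. It gives $\mu_H=1/\rho\kappa$ at all frequencies, in agreement with [1, 7], and contributes nothing to (3).

The sound part has a finite limit as $\kappa\to0$, and this limit is the leading term in $\epsilon$. The vortex is then carried by the flow without acting on it, so (3) becomes the velocity spectrum of a material point or line. Advection of the vortex by sound is familiar from the static theory [2], and the zero-frequency problem resembles tracer diffusion by a fluctuating Stokes drift [11]. By reflection symmetry, this limit adds nothing to $\mu_H$.

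Set $\hbar=c=\rho=1$ and label the fluid elements by their rest positions $\mathbf a$. A plane wave along the unit vector $\mathbf e$ produces the strain
$$
s=s_0e^{i\nu(\mathbf e\cdot\mathbf a-t)}+\text{c.c.}
$$
and has energy density $2|s_0|^2$. The density is $1/J$, with $J=1+s$. The mean strain vanishes at fixed mean density, and the second harmonic drops out of the phase average.

A small additional velocity potential $\phi$ has the acoustic Lagrangian $\frac12[c^{-2}(d\phi/dt)^2-(\nabla\phi)^2]$ per unit mass, with the local sound velocity and the material derivative. In the coordinates $\mathbf a$ this is
$$
\mathcal L=\tfrac12\left[(1+2us+\alpha s^2)\dot\phi^2-J^{-2}(\partial_\parallel\phi)^2-(\nabla_{\rm tr}\phi)^2\right],\qquad \alpha=3u^2-2u-w. \tag{4}
$$
The subscripts denote directions along and across $\mathbf e$.

The additional displacement $\boldsymbol\eta$ of a fluid element obeys $\dot{\boldsymbol\eta}=\nabla\phi+(\boldsymbol\eta\cdot\nabla)\mathbf v$, with Eulerian gradients. The velocity gradient of the wave is $\mathbf{ee}\,\dot J/J$, so in the coordinates $\mathbf a$
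$$
\boldsymbol\eta_{\rm tr}=\partial_t^{-1}\nabla_{\rm tr}\phi,\qquad \eta_\parallel=J\,\partial_t^{-1}\left(J^{-2}\partial_\parallel\phi\right). \tag{5}
$$
For $d=2$ we have $\delta\mathbf R=\boldsymbol\eta$. For $d=3$ we vary $\mathbf R=l^{-1}\int da_z\,(\partial z/\partial a_z)\mathbf X$ and integrate by parts, which gives
$$
\delta\mathbf R=\frac1l\int da_z\left[(1+\sigma s)\boldsymbol\eta_\perp-s\,e_z\eta_z\,\mathbf e_\perp\right],\qquad \sigma=e_z^2. \tag{6}
$$
Here $\perp$ denotes projection on the $xy$ plane. We may take $e_z\ge0$, and $d=2$ is the case $\sigma=0$.

Consider the Fourier component of $\phi$ with frequency $\Omega$ and wave vector $\mathbf Q$ in the $xy$ plane. The wave couples it to two sidebands, $\Omega'=\Omega+\omega$ and $\mathbf Q'=\mathbf Q+\omega\mathbf e$, with $\omega=\pm\nu$. Define
$$
p=\mathbf e\cdot\mathbf Q,\qquad p'=p+\omega,\qquad r=\Omega/\Omega',\qquad E=u\Omega\Omega'+pp',
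$$
and the retarded propagators $G=(Q^2-\Omega^2)^{-1}$ and $G'=(Q'^2-\Omega'^2)^{-1}$. The phase of $s_0$ cancels in the result, so we take $s_0$ real.

By (4), the inverse propagator acquires the diagonal term $\sum_\omega s_0^2(3p^2-\alpha\Omega^2)$ and an off-diagonal element $-2Es_0$ for each sideband. By (5) and (6), the main component and a sideband enter $\delta\dot{\mathbf R}$ with the respective coefficients
$$
i\Big[\mathbf Q+\sum_\omega s_0^2(3-2r)p\,\mathbf e_\perp\Big],\qquad is_0\left[(r-2)p'\mathbf e_\perp+\sigma r\mathbf Q\right].
$$

Write $[\![\,\cdot\,]\!]=4\,\mathrm{Im}\int d^2Q/(2\pi)^2$. At zeroth order in $s_0$, equation (3) gives $\kappa^2[\![Q^2G]\!]/8\Omega$. In ordinary units this is the known radiation damping [4],
$$
D_{\rm rad}=\frac{\rho\kappa^2\Omega}{8c^2}. \tag{7}
$$
The terms of order $s_0^2$ give the thermal part
$$
D_T=\frac{\kappa^2}{16\Omega}\int\frac{d^dk}{(2\pi)^d}\,\nu\,n(\nu)\sum_{\omega=\pm\nu}[\![\mathcal T]\!],\qquad \mathbf k=\nu\mathbf e, \tag{8}
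$$
$$
\mathcal T=G'\left[(r-2)p'\mathbf e_\perp+(2EG+\sigma r)\mathbf Q\right]^2+2(3-2r)p^2G-(3p^2-\alpha\Omega^2)Q^2G^2. \tag{9}
$$
The factors $r$ come from the time integrations in (5), which multiply the commutator of $\phi$ from both sides. The imaginary part is therefore taken in the propagators only, and the simple pole that survives at $\Omega'=0$ is a principal value.

The pole of $G'$ describes inelastic scattering and two-phonon emission. Its amplitude contains the three-phonon vertex through $2EG$. The poles of $G$ describe the thermal correction to one-phonon emission. Each of these contributions diverges for collinear phonons, but their sum is finite, as in the analogous problem of electrodynamics [12].

Indeed, no denominator in (9) vanishes for $\mathrm{Im}\,\Omega>0$, and the boundary value found below is finite. A weak phonon dispersion therefore changes $D_T$ only slightly, at least after averaging over a narrow frequency window.

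To evaluate (8), put $\delta=p-\Omega=p'-\Omega'$ and use
$$
Q^2G=1+\Omega^2G,\qquad GG'=\frac{G-G'}{2\omega\delta}.
$$
Apart from a real polynomial, the first term of (9) is $G'(N_0+N_1G+N_2G^2)$, with
$$
\begin{aligned}
N_0&=(1-\sigma)(r-2)^2p'^2+2\sigma r^2pp'+4u\sigma\Omega^2+\sigma^2r^2(\Omega^2-2\omega\delta),\\
N_1&=4E\left[(r-2)pp'+E+\sigma r\Omega^2\right],\qquad N_2=4\Omega^2E^2 .
\end{aligned} \tag{10}
$$
Hence
$$
\mathcal T=N_0G'+K(G-G')+\frac{N_2G^2}{2\omega\delta}+2(3-2r)p^2G-(3p^2-\alpha\Omega^2)(G+\Omega^2G^2), \tag{11}
$$
where $K=N_1/(2\omega\delta)-N_2/(2\omega\delta)^2$.

Let $U=1+u$ and $y=\Omega+\Omega'+\delta$, so that $pp'=\Omega\Omega'+y\delta$ and $E=U\Omega\Omega'+y\delta$. Then $K=K_0+K_1/\delta+K_2/\delta^2$, with
$$
\begin{aligned}
K_0&=\frac{2y}{\omega}\left(u\Omega^2-2\Omega\omega+\sigma r\Omega^2\right)-\frac{2y^2\delta}{\Omega'}-\frac{\Omega^2}{\omega^2}\left(y^2+2U\Omega\Omega'\right),\\
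K_1&=\frac{2U\Omega^2}{\omega}\left[(u-1)\Omega'^2+\sigma\Omega^2-\frac{2\Omega^2\Omega'}{\omega}\right],\qquad K_2=-\frac{U^2\Omega^4\Omega'^2}{\omega^2}.
\end{aligned} \tag{12}
$$
Three kinds of integral remain.

The first kind is a polynomial times $G'$. With $m^2=\Omega'^2-\sigma\omega^2$ and $\theta$ the step function,
$$
[\![f(p')G']\!]=\mathrm{sgn}(\Omega')\,\theta(m^2)\int_0^{2\pi}\frac{d\varphi}{2\pi}\,f\left(\sigma\omega+m\sqrt{1-\sigma}\cos\varphi\right).
$$
The polynomial $N_0-K_0$ is cubic in $p'$. We need only the mean $\sigma\omega$, the variance $(1-\sigma)m^2/2$ and the vanishing third central moment. Its average is $W(q)/\omega^2$, where $q=\nu e_z$, $Y=\omega\Omega'$ and
$$
\begin{aligned}
W(q)={}&Y^2+3\Omega^2Y+\left(\tfrac72+2u\right)\Omega^4-q^2\left[Y+\left(\tfrac12-2u\right)\Omega^2+\frac{2\Omega^4}{Y}+\frac{\Omega^6}{2Y^2}\right]\\
&+q^4\left(1+\frac{\Omega^2}{Y}\right)-q^6\,\frac{2Y+\Omega^2}{2Y^2}.
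\end{aligned} \tag{13}
$$

The second kind is a polynomial times $G$ or $G^2$. Odd powers of $p$ vanish, and
$$
[\![G]\!]=1,\qquad[\![p^2G]\!]=\tfrac12(1-\sigma)\Omega^2,\qquad[\![G^2]\!]=0,\qquad[\![p^2G^2]\!]=\tfrac12(1-\sigma).
$$
The polynomial part of the third term of (11) gives $(1-\sigma)\Omega^2(2+\Omega/\omega)$. The last two terms give $[\alpha-2(1-\sigma)r]\Omega^2$. Adding $[\![K_0G]\!]$, we obtain
$$
B=(3u^2-w-3)\Omega^2-2\Omega\omega-(3-\sigma)\frac{\Omega^3}{\omega}-\frac{7+4u-\sigma}{2}\frac{\Omega^4}{\omega^2}-(1-\sigma)\frac{\Omega^3}{\Omega'}. \tag{14}
$$

The third kind contains negative powers of $\delta$. The integrals of $G/\delta$, $G/\delta^2$ and $G^2/\delta$ converge for $\mathrm{Im}\,\Omega>0$. By scaling they are multiples of $\Omega^{-1}$, $\Omega^{-2}$ and $\Omega^{-3}$. Taking $\Omega$ imaginary and changing $\mathbf Q\to-\mathbf Q$ shows that the coefficients are real, so these terms do not contribute.

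For $G'/\delta$, integrating first across and then along $\mathbf e_\perp$ gives
$$
\int\frac{d^2Q}{(2\pi)^2}\frac{G'}{\delta}=-\frac{1}{4\pi\Delta}\ln\frac{b+\Delta}{b-\Delta},\qquad b=\Omega'-\sigma\omega,\quad\Delta^2=b^2-(1-\sigma)m^2. \tag{15}
$$
The integral of $G'/\delta^2$ is the derivative of (15) with respect to $b$ at fixed $m$. In our case $\Delta=e_z\Omega$ and $b\pm\Delta=(1\pm e_z)(\Omega'\mp\omega e_z)$. The logarithm has an imaginary part only for $m^2<0$, where
$$
[\![G'/\delta]\!]=1/\Delta,\qquad[\![G'/\delta^2]\!]=-b/\Delta^3.
$$
For $\sigma=0$ the two integrals are $-1/(2\pi\Omega')$ and $1/(6\pi\Omega'^2)$. They are real, and their poles are cancelled by the zeros of $K_1$ and $K_2$. Altogether,
$$
[\![\mathcal T]\!]=\mathrm{sgn}(\Omega')\,\theta(m^2)\frac{W(q)}{\omega^2}+B+\theta(-m^2)\left(\frac{K_2b}{\Delta^3}-\frac{K_1}{\Delta}\right). \tag{16}
$$

This expression passes three checks that were not used in deriving it. First, $W$ is unchanged by the exchange $\omega\leftrightarrow-\Omega'$ of the two phonons. Second, the poles of $W/\omega^2$ and $B$ at $\omega=0$ cancel.

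Third, the remainder at $\omega=0$ is $[3u^2-w+\sigma(1+2u)]\Omega^2$, which is what a static uniform strain requires. Such a strain multiplies the radiative mobility $\Omega/8\rho c^2$ by $(1+s)(1+2us+\alpha s^2)$ and the extent of the line along $z$ by $1+\sigma s$. The coefficient of $s^2$ in their product is the bracket just found.

We can now state the main result, in ordinary units. Let $W_\pm$ denote (13) at $Y=Y_\pm=\nu(\nu\pm\Omega)$. For $\sigma=0$ we have $W/\omega^2+B=\omega^2+(1+3u^2-w)\Omega^2-\Omega^3/\Omega'$. Summing over $\omega$ in (8) gives, **in two dimensions**,
$$
D_T=\frac{\hbar\kappa^2}{16\pi c^6\Omega}\left\{\mathcal P\!\int_0^\infty\!\left[(3u^2-w)\Omega^2\nu^2+\frac{\nu^6}{\nu^2-\Omega^2}\right]n(\nu)\,d\nu-\int_\Omega^\infty W_-(0)\,n(\nu)\,d\nu\right\}. \tag{17}
$$

For a line we integrate (16) over $0<e_z<1$. The condition $m^2<0$ holds only for $\omega=-\nu$ and $e_z>|\nu-\Omega|/\nu$. Thus, **in three dimensions**,
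$$
D_T=\frac{\hbar\kappa^2}{32\pi^2c^7\Omega}\,\mathcal P\!\int_0^\infty S(\nu)\,n(\nu)\,d\nu, \tag{18}
$$
$$
\begin{aligned}
S(\nu)={}&\int_0^\nu W_+(q)\,dq+\mathrm{sgn}(\Omega-\nu)\int_0^{\min(\nu,|\nu-\Omega|)}W_-(q)\,dq+\theta(2\nu-\Omega)\,Z\\
&+2\Omega^2\nu^3\left[3u^2-w-3-\left(\tfrac{10}{3}+2u\right)\frac{\Omega^2}{\nu^2}+\frac{2\Omega^2}{3(\nu^2-\Omega^2)}\right],\\[4pt]
Z={}&U\Omega Y_-\left[(u-3)Y_--4\Omega^2\right]\ln\frac{\nu}{|\nu-\Omega|}+U\Omega^2(2\nu-\Omega)\left(\Omega^2+\tfrac12UY_-\right).
\end{aligned} \tag{19}
$$
The $q$-integrands are polynomials, so $S$ is elementary. It takes the place of the scattering function postulated in [5].

Let us examine the LF. For $\nu\gg\Omega$, the first integral in (19) is $H(\nu)=\frac{76}{105}\nu^5+\frac{38}{21}\Omega\nu^4+\dots$, and the second is $H(\nu-\Omega)$. Also $Z=2(u^2-1)\Omega^2\nu^3+\dots$. Therefore
$$
S=\tfrac{76}{21}\Omega\nu^4+2(4u^2-w-4)\Omega^2\nu^3+O(\Omega^3\nu^2).
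$$
The opposite limit $\nu\ll\Omega$ follows from the third check above. Expanding (17) in the same way, we find in both dimensions
$$
D_T=D_0\left[1+O(x^2)\right]+\beta_0\frac{\kappa^2\mathcal E\Omega}{8c^4}\quad(x\ll1),\qquad D_T=\left[\beta_\infty+O(x^{-2})\right]\frac{\kappa^2\mathcal E\Omega}{8c^4}\quad(x\gg1), \tag{20}
$$
with the following constants.

| | $d=2$ | $d=3$ |
|---|---|---|
| $\mathcal E$ | $\zeta(3)(k_BT)^3/(\pi\hbar^2c^2)$ | $\pi^2(k_BT)^4/(30\hbar^3c^3)$ |
| $D_0$ | $\pi^3\kappa^2(k_BT)^4/(120\hbar^3c^6)$ | $19\zeta(5)\kappa^2(k_BT)^5/(7\pi^2\hbar^4c^7)$ |
| $\beta_0$ | $3u^2-w-3$ | $4u^2-w-4$ |
| $\beta_\infty$ | $3u^2-w$ | $3u^2-w+(1+2u)/3$ |

The static values provide a further check. For $d=2$, $D_0$ is exactly that of [7]. For $^4$He at 0.1 K, with $c=238$ m s$^{-1}$, we get $D_0=2.7\times10^{-15}$ kg m$^{-1}$ s$^{-1}$. The value tabulated in [6] from Iordanskii's formula is $2.6\times10^{-15}$ in the same units.

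The frequency dependence differs from both earlier predictions. In a dilute two-dimensional Bose gas, $u=1/2$ and $w=-1/4$. Then $D_T/D_0$ starts as $1-0.370x$, passes through a minimum and grows as $0.185x$. No equation of state gives the plateau at $1/16$ found in [7]: even when $3u^2=w$, equation (17) decays as $x^{-3}$.

In $^4$He, $u=2.84$ and $w=0.19$ [13]. Then $D_T/D_0\simeq1+4.0x$ for small $x$, and $D_T/D_0\simeq3.8x$ for large $x$. At fixed frequency and $T\to0$ the phonon friction is proportional to $T^4$. The $T^5$ law, which was imposed on this limit in [5], holds only for $x\ll1$.

These thermal terms should be compared with the radiation damping (7). In $^4$He at 0.4 K, $D_{\rm rad}$ exceeds $D_0$ above about $10^6$ s$^{-1}$. At higher frequencies the thermal terms are a small part of the total damping.

We turn to the TF. By (2), its thermal part is $\kappa\rho_n-\Omega M_T$, and causality gives
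$$
M_T(\Omega)=\frac2\pi\,\mathcal P\!\int_0^{\Omega_c}\frac{D_T(\nu)\,d\nu}{\nu^2-\Omega^2}. \tag{21}
$$
At frequencies beyond the hydrodynamic range, the thermal phonons act as a slow uniform strain. Those frequencies add a constant proportional to $\mathcal E$, which we absorb in the core-dependent cutoff $\Omega_c$. Inserting (20) yields
$$
M_T\simeq\frac{\kappa^2\mathcal E}{4\pi c^4}\times\begin{cases}\beta_\infty\ln(\hbar\Omega_c/k_BT)+\beta_0\ln(1/x)+O(1),&x\ll1,\\ \beta_\infty\ln(\Omega_c/\Omega),&x\gg1.\end{cases} \tag{22}
$$
Since $\rho_n=(d+1)\mathcal E/(dc^2)$, the term $\Omega M_T$ is smaller than $\kappa\rho_n$ by a factor of order $\kappa\Omega/c^2$, up to logarithms. For small $\epsilon$ the thermal TF therefore has the direction of the Iordanskii force. A reversal like the one found in [5] could occur at higher frequency, but its position would depend on $\Omega_c$. The direction of the TF alone thus cannot determine the vortex mass.

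Finally, we restore the thermal Kelvin waves of the line. Sonin [14] averaged the static friction over their Rayleigh–Jeans distribution and found a small effect, and their coupling to sound was formulated in [15]. The same kind of average has a large effect at finite frequency.

The Kelvin frequency at wave number $q$ is $\omega_K=\kappa\Lambda q^2/4\pi$, where $\Lambda=\ln(1/qa_0)$ and $a_0$ is of the order of the core radius. The modes that matter have $q\sim k_0=\Omega/c$, and they are slow compared with $\Omega$. If also $\hbar\omega_K(k_0)\ll k_BT$, they act as a frozen random shape. By equipartition, each component of $\mathbf X(z)$ has the spectrum $\Phi(q)=k_BT/[\rho\kappa\,\omega_K(q)]$.

Self-induced motion conserves the impulse of the line, and hence $\mathbf R$. A sound field $\mathbf v$ gives $\dot{\mathbf R}=l^{-1}\int dz\,(\mathbf v_\perp-v_z\,d\mathbf X/dz)$. By (3), the one-phonon damping is then proportional to the average of
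$$
\frac1l\left|\int dz\left(k_x-k_z\frac{dX_x}{dz}\right)e^{ik_zz+i\mathbf k_\perp\cdot\mathbf X}\right|^2 \tag{23}
$$
over shapes and over the sphere $|\mathbf k|=k_0$. We expand to second order in $\mathbf X$, average over the azimuth and integrate over $k_z$.

The straight line gives $\pi k_0^2$. The first-order amplitude is $i\int dz\,(k_x\,\mathbf k_\perp\cdot\mathbf X+k_z^2X_x)e^{ik_zz}$, and its square gives
$$
\int_{-k_0}^{k_0}\Phi(k_z)\left(\tfrac12k_\perp^4+k_\perp^2k_z^2+k_z^4\right)dk_z=\int_0^{k_0}\Phi(q)\,(k_0^4+q^4)\,dq.
$$
The interference of the zeroth and second orders gives $-k_0^4\int_0^\infty\Phi\,dq$. The divergences at $q=0$ cancel, and the change in $D$ is
$$
D_K=\frac{D_{\rm rad}}{\pi k_0^2}\left[\int_0^{k_0}q^4\Phi\,dq-k_0^4\int_{k_0}^\infty\Phi\,dq\right]\simeq-\frac{k_BT\,\Omega^2}{3\Lambda c^3}. \tag{24}
$$
The last form holds to logarithmic accuracy, with $\Lambda$ taken at $k_0$. Modes that are too fast to be frozen or classical supply a small fraction of the integral, of order $[\omega_K(k_0)/\min(\Omega,k_BT/\hbar)]^{1/2}$.

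Thermal bending thus reduces the radiation, because it spoils the coherence of emission along the line. In $^4$He at 0.4 K, $|D_K|$ reaches $D_0$ near $\Omega=0.01$ ps$^{-1}$. This is ten times below the lowest estimate of the cyclotron frequency quoted in [5]. For a free line at $x\gtrsim1$, within the range stated above, (24) is the leading thermal effect and the phonon term (18) is smaller. We have not calculated higher Kelvin-wave corrections or their contribution to the TF. In two dimensions there are no Kelvin waves, and (17) and (21) give the complete leading thermal terms.

To summarize, we have obtained the phonon friction on a vortex for all $\hbar\Omega/k_BT$, in two and three dimensions, in terms of the equation of state alone. It has a term linear in frequency at both ends of this range and no high-frequency plateau. The thermal TF due to phonons is the Iordanskii force plus a smaller inertial term, fixed up to one core constant. For a free line, thermal Kelvin waves add the negative friction (24).
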